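\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*),ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}[1]{\lVert #1\rVert}
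\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Dynamical instability at junctions]{Dynamical instability of minimal surfaces at junctions and Plateau's laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stationary multi-phase hypersurface $\Gamma_0\subset\R^{n+1}$ is the initial datum of a genuinely time-dependent Brakke flow whenever four or more of its sheets meet transversally along a common boundary. There is no restriction on the angles, the dimension, or the number of phases. In $\R^3$ we prove the same at every vertex modelled on an equiangular geodesic net that Plateau's laws exclude. Hence a piecewise smooth surface in $\R^3$ that is dynamically stable in the sense of Stuvard and Tonegawa obeys Plateau's laws. The main tool is a Liouville theorem for Brakke flows near the product of a self-expanding network with $\R^{n-1}$.
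\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow (MCF) is the gradient flow of area, and its multi-phase version is the classical model for the motion of grain boundaries. The interfaces in this model meet along junctions, so a weak notion of solution is needed. We use the one due to Brakke \cite{Bra78}. Every stationary integral varifold is a time-independent Brakke flow, but a singular one may also be the initial datum of a flow that moves.

Let $\Gamma_0$ be a stationary hypersurface that divides a strictly convex domain into finitely many phases. Following Stuvard and Tonegawa \cite{ST25}, we call $\Gamma_0$ \emph{dynamically unstable} if it is the initial datum of a Brakke flow with fixed boundary which is continuous at $t=0$ and has mass less than $\haus^n(\Gamma_0)$ at every positive time. Such a flow is called non-trivial. Stuvard and Tonegawa asked which singularities force dynamical instability. They proved that a tangent plane of higher multiplicity does so, under a logarithmic rate of convergence, and they raised the case of non-flat tangent cones as a further problem. Motegi \cite{Mot26} removed the rate and allowed all tangent cones that are close to a fixed plane. This includes half-planes meeting at small angles. Both proofs rest on Brakke's expanding holes lemma, which requires the surface to be almost flat.

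In this paper we treat singularities that are far from flat. Our main result is the following.

\begin{theorem}\label{thm:intro}
Let $\Gamma_0\subset\R^{n+1}$ be a stationary hypersurface as above. Suppose that one of the following holds near some point $x_0\in\Gamma_0$:
\begin{enumerate}
\item $\Gamma_0$ consists of $q\geq4$ hypersurfaces of class $C^1$ with a common boundary and with distinct tangent half-planes at $x_0$;
\item $n=2$, and $\Gamma_0$ is a $C^{1,\alpha}$ perturbation of the cone over an equiangular geodesic net other than a plane, the triple junction $\mathbf Y$, and the tetrahedral cone $\mathbf T$.
\end{enumerate}
Then $\Gamma_0$ is dynamically unstable.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. A geodesic net in the unit sphere is equiangular if its arcs meet only in threes at $120^\circ$. There are ten such nets \cite{Tay76}, and (2) concerns seven of them. In case (1) we also identify how the flow starts: the junction opens at the scale $\sqrt t$ into a self-expanding network whose vertices are all triple. Together, the two cases answer the question of Stuvard and Tonegawa for the singularities that Plateau's laws forbid.

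\begin{corollary}\label{cor:plateau}
Let $n=2$, and let $\Gamma_0$ be piecewise smooth in the sense of Remark~\ref{rem:assumption}. If $\Gamma_0$ is not dynamically unstable, then every tangent cone of $\Gamma_0$ is a plane, $\mathbf Y$, or $\mathbf T$.
\end{corollary}

Plateau's laws are classically derived from area minimality \cite{Tay76}. Here they follow from uniqueness for an evolution equation. The three remaining cones minimize perimeter among partitions with the same boundary values \cite{LM94}, so no flow that retains these values can decrease their mass.

The regularity assumed in Theorem~\ref{thm:intro} is often automatic. By Colombo, Edelen, and Spolaor \cite{CES22}, (2) holds as soon as one of the seven cones is a multiplicity-one tangent cone. Condition (1) holds at a multiplicity-one tangent cone made of $q\geq4$ half-planes whenever one of the regularity theorems in \cite{Sim93,BK17,MW24,Min24} applies. In these situations the small-angle hypothesis of \cite{Mot26} can be dropped. On the other hand, \cite{Mot26} assumes no regularity and allows multiplicity, so neither result contains the other. We do not treat arbitrary stationary surfaces, and we do not prove the converse of Corollary~\ref{cor:plateau}.

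For $n=1$, flows that resolve irregular junctions were constructed in \cite{INS19,LMPS23} from the self-expanding networks of \cite{SS07,MS11}. In higher dimensions, Schulze and White \cite{SW20} studied flows with triple edges. Chodosh, Daniels-Holgate, and Schulze \cite{CDHS24} described two-phase flows out of isolated conical singularities by means of barriers. To our knowledge, there is no earlier instability result for multi-phase surfaces at junctions with general angles when $n\geq2$.

We now describe the proof. As in \cite{ST25,Mot26}, we modify $\Gamma_0$ at a small scale $\varepsilon$, run a Brakke flow, and show that the modification survives as $\varepsilon\to0$. There is no comparison principle for multi-phase flows. Moreover, a gain of area along a junction need not grow: Scherk's singly periodic surfaces desingularize a pair of planes at arbitrarily small scales, and they do not move. We therefore have to control the shape of the flow.

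In case (1) we insert $\varepsilon\Sigma\times\R^{n-1}$ along a fixed piece of the junction, where $\Sigma$ is a self-expanding network. A blow-up at the first time when the flow leaves a neighborhood of this model, in the spirit of \cite{Mot26}, reduces the problem to a Liouville theorem (Theorem~\ref{thm:liouville}). We prove it with the relative expander entropy \cite{Ilm98,DS20,BW22}, taken only in the two directions normal to the junction. This quantity is not monotone for an obvious reason, because the tilt of the surface along the junction enters with the wrong sign. The key point is that the dissipation outweighs the tilt. To see this we test the first variation with a vector field adapted to $\Sigma$, and use that $\Sigma$ is a geodesic network for a metric of negative curvature. No regularity theory at the triple junctions of the flow is needed.

In case (2) we insert a competitor of smaller area at the vertex and use the full relative entropy. Its weight $e^{\abs{x}^2/4t}$ has to be truncated. We control the truncation by a Gaussian estimate with a better exponent than $1/4$. It combines the calibration method of Fischer, Hensel, Laux, and Simon \cite{FHLS} with the exponential weights of Davies \cite{Dav87}.

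Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the main result. Section~\ref{sec:approx} concerns the approximating flows. We construct $\Sigma$ in Section~\ref{sec:networks} and prove the Liouville theorem in Section~\ref{sec:liouville}. Section~\ref{sec:vertex} treats the entropy at a vertex, and Section~\ref{sec:proof} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $U_R(x)$ for an open ball in $\R^{n+1}$, and $U_R=U_R(0)$. A hyperplane $S$ is identified with the orthogonal projection onto it. For a Radon measure $\mu$, its rescaling about $x$ is $\mu^{x,R}(A)=R^{-n}\mu(x+RA)$. We fix a metric $\bd$ that induces the weak convergence of Radon measures on $\R^{n+1}$. The letter $C$ denotes constants that may change from line to line. If $E$ has finite perimeter, $\partial^*E$ is its reduced boundary.

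\subsection{Brakke flows}

We refer to \cite{Ilm94,Ton19} for varifolds and for the facts recalled here. A family of $n$-varifolds $\{V_t\}_{t\geq0}$ in an open set $W$, with weights $\mu_t=\wt{V_t}$, is a \emph{Brakke flow} if the following hold. The masses are locally bounded. For a.e.\ $t$, $V_t$ is integral and has a generalized mean curvature $h$, which is locally square integrable with respect to $d\mu_t\,dt$. Finally,
\begin{equation}\label{eq:brakke}
\mu_t(\phi(\cdot,t))\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\partial_t\phi+\nabla\phi\cdot h-\phi\abs h^2\,d\mu_t\,dt
\end{equation}
for all $0\leq t_1<t_2$ and all non-negative $\phi\in C^1_c$. The vector $h$ is perpendicular to the tangent plane almost everywhere. The flow has \emph{fixed boundary} $B\subset\partial W$ if $\clos(\spt\mu_t)\setminus W=B$ for all $t$. Its \emph{track} is the closure of $\bigcup_t\spt\mu_t\times\{t\}$. For balls contained in $W$ we have:
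\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} If $U_R(x)$ misses $\spt\mu_t$, then $U_{\sqrt{R^2-2ns}}(x)$ misses $\spt\mu_{t+s}$. Also $\mu_{t+s}(U_R(x))\leq C\mu_t(U_{2R}(x))$ for $s\leq R^2/(4n)$.
\item\label{B2} For $\psi\in C^1_c(W)$ we have $\mu_{t+s}(\psi^2)\leq\mu_t(\psi^2)+\int_t^{t+s}\mu_{t'}(\abs{\nabla\psi}^2)\,dt'$.
\item\label{B3} A sequence of Brakke flows with locally bounded masses has a subsequence whose weights converge, at every time, to those of a Brakke flow. The dissipation $\iint\phi\abs h^2$ is lower semicontinuous. If $t_j\to t$ and $t$ lies outside a countable set, then also $\mu^j_{t_j}\to\mu_t$.
\item\label{B4} There are $c_1,c_2>0$ such that $\mu_{t-c_1r^2}(U_r(x))\geq c_2r^n$ whenever $(x,t)$ is in the track and $c_1r^2\leq t$. In particular, the slices of the track at positive times are Lebesgue null.
\end{enumerate}

We shall use \eqref{eq:brakke} in the following form.

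\begin{lemma}\label{lem:weighted}
Let $\phi=\psi^2$ with $\psi\in C^1_c$, and let $A$ be a $C^1$ vector field, which may depend on $t$. Then
\[
\mu_t(\phi)\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\partial_t\phi+A\cdot\nabla\phi+\phi\dv_SA+\abs[\big]{S^\perp(\nabla\psi-\tfrac12\psi A)}^2\,dV_t(x,S)\,dt.
\]
\end{lemma}

\begin{proof}
Add $0=\int\dv_S(\phi A)+\phi A\cdot h\,dV_t$ to \eqref{eq:brakke}. Then use $\dv_S(\phi A)=\phi\dv_SA+A\cdot\nabla\phi-A\cdot S^\perp\nabla\phi$ and $(\nabla\phi+\phi A)\cdot h-\phi\abs h^2\leq\abs{S^\perp(\nabla\psi+\frac12\psi A)}^2$.
\end{proof}

\subsection{Separating flows}

Fix an integer $N\geq2$. A \emph{labelled hypersurface} is a closed rectifiable set $M$ whose complement is divided into open sets $E_1,\dots,E_N$ with $\sum_i\wt{\nabla\chi_{E_i}}=2\haus^n\lfloor_M$. The points of $E_i$ are said to have label $i$.

\begin{definition}
A Brakke flow is \emph{separating} if the complement of its track carries a locally constant label in $\{1,\dots,N\}$ such that the sets $E_i(t)$ of points with label $i$ at time $t$ satisfy
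\begin{equation}\label{eq:perimeter}
\sum_{i=1}^N\wt{\nabla\chi_{E_i(t)}}\leq2\mu_t\qquad\text{for all }t>0.
\end{equation}
\end{definition}

We write $I_{ij}=\partial^*E_i\cap\partial^*E_j$ and let $\nu_i$ be the outer normal of $E_i$. By \eqref{eq:perimeter}, $\mu_t\geq\sum_{i<j}\haus^n\lfloor_{I_{ij}}$. We say that the initial data of separating flows $V^j$ \emph{converge} to a labelled hypersurface $M$ if $\mu_0^j\to\haus^n\lfloor_M$, the supports converge locally to $M$ in the Hausdorff distance, and the labels eventually agree on each compact set disjoint from $M$.

\begin{lemma}\label{lem:compact}
Let $V^j$ be separating flows, in open sets that exhaust $W$, whose initial data converge to $M$.
\begin{enumerate}
\item\label{c1} A subsequence converges to a separating flow with initial datum $M$. On each compact set disjoint from its track, the labels eventually agree.
\item\label{c2} If $s_j\to0$, then $\mu^j_{s_j}\to\haus^n\lfloor_M$.
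\item\label{c3} Suppose that in $W'\times(a,b)$ the limit is a smooth multiplicity-one MCF $M_t$, smooth up to $t=b$, with different labels on its two sides. Let $a'\in(a,b)$. Then on compact subsets of $W'$, for large $j$ and all $t\in[a',b)$, $V^j_t$ is the multiplicity-one normal graph over $M_t$ of a smooth function, and these functions tend to zero in $C^1$ uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights converge along a subsequence by \ref{B1} and \ref{B3}. By \ref{B1} and \ref{B4}, a compact set that misses the limit track misses the track of $V^j$ for large $j$. So the labels converge along a further subsequence, and \eqref{eq:perimeter} follows from the lower semicontinuity of perimeter. In \ref{c2} the upper bound follows from \ref{B2}. The lower bound follows from \eqref{eq:perimeter}, since by \ref{B1} the sets $E_i^j(s_j)$ converge in $L^1_{\mathrm{loc}}$ to the phases of $M$. Assertion \ref{c3} is Brakke's regularity theorem \cite{Bra78,KT14,Ton14}, in the end-time form of \cite{ST24b,DGS24}. Its hypothesis that the flow does not vanish holds because the labels on the two sides differ.
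\end{proof}

\section{Main result}\label{sec:main}

We work in the setting of \cite{ST25,Mot26}.

\begin{assumption}\label{asm:initial}
We are given $U$, $\Gamma_0$, and $E_{0,1},\dots,E_{0,N}$ such that:
\begin{enumerate}
\item\label{A1} $U\subset\R^{n+1}$ is a bounded, strictly convex domain of class $C^2$;
\item\label{A2} $\Gamma_0$ is relatively closed in $U$, countably $n$-rectifiable, and of finite $\haus^n$ measure;
\item\label{A3} $U\setminus\Gamma_0$ is the disjoint union of the non-empty open sets $E_{0,i}$;
\item\label{A4} $\partial\Gamma_0=\clos(\Gamma_0)\setminus U$ is non-empty, and each of its points lies in the closure of $\clos(E_{0,i})\setminus(U\cup\partial\Gamma_0)$ for at least two indices $i$;
\item\label{A5} $\haus^n$-almost every point of $\Gamma_0$ lies in some $\partial^*E_{0,i}$;
\item\label{A6} the multiplicity-one varifold of $\Gamma_0$ is stationary, and its support is $\Gamma_0$.
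\end{enumerate}
\end{assumption}

By \ref{A5}, $\Gamma_0$ is a labelled hypersurface. The next assumption describes the singular point, which we place at the origin.

\begin{assumption}\label{asm:point}
There are a cone $\C$ and a function $\omega(r)$ tending to $0$ as $r\to0$ with the following properties. For every small $r$ there is a map $\Phi_r\colon\R^{n+1}\to\R^{n+1}$ such that
\[
\Phi_r(0)=0,\qquad\Lip(\Phi_r-\id)\leq\omega(r),\qquad\Phi_r(\C)\cap U_r=\Gamma_0\cap U_r.
\]
Moreover, one of the following holds:
\begin{enumerate}
\item[(J)] $\C=\C_0\times\R^{n-1}$, where $\C_0\subset\R^2$ is a union of $q\geq4$ distinct rays from the origin;
\item[(V)] $n=2$, $\C$ is the cone over an equiangular geodesic net, $\C$ is not congruent to a plane, $\mathbf Y$, or $\mathbf T$, and $\omega(r)\leq Cr^\alpha$ for some $\alpha\in(0,1)$.
\end{enumerate}
\end{assumption}

The components of the complement of $\C$ inherit labels through $\Phi_r$. By \ref{A5}, the labels on the two sides of each face differ. Components that do not share a face may have the same label.

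\begin{remark}\label{rem:assumption}
Let $\C$ be a union of half-planes as in (J), or the cone over a finite geodesic net in the sphere of $\R^3$. Suppose that a homeomorphism $\psi$ maps a neighborhood of $0$ in $\C$ onto a neighborhood of $0$ in $\Gamma_0$, with $\psi(0)=0$. Suppose also that $\psi$ is $C^1$ on each closed face and that its differential at $0$ is the identity. The intrinsic and Euclidean distances on $\C$ are comparable, so $\psi-\id$ has a small Lipschitz constant on $\C\cap U_{2r}$. Extending it to $\R^{n+1}$ gives $\Phi_r$. If $\psi$ is $C^{1,\alpha}$ on each closed face, then $\omega(r)\leq Cr^\alpha$. For $n=2$, we call $\Gamma_0$ \emph{piecewise smooth} if it has such a $C^{1,\alpha}$ parametrization about each of its points.
\end{remark}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{asm:initial} and~\ref{asm:point} there is a separating Brakke flow $\{V_t\}_{t\geq0}$ in $U$ with fixed boundary $\partial\Gamma_0$ such that
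\begin{enumerate}
\item $\lim_{t\searrow0}\wt{V_t}=\wt{V_0}=\haus^n\lfloor_{\Gamma_0}$;
\item $\wt{V_t}(U)<\wt{V_0}(U)$ for all $t>0$.
\end{enumerate}
In case \textup{(J)} we also have $\wt{V_t}^{0,\sqrt t}\to\haus^n\lfloor_{\Sigma\times\R^{n-1}}$ as $t\to0$, where $\Sigma$ is the network of Lemma~\ref{lem:network}.
\end{theorem}

\section{Approximating flows}\label{sec:approx}

We use the following existence theorem. The identity \eqref{eq:bv} is needed only in case (V).

\begin{proposition}[{\cite[Theorems 2.2 and 2.3]{ST21} and \cite{ST24a}}]\label{prop:existence}
Let $\Gamma$ and its phases satisfy \ref{A1}--\ref{A4}. Then there is a separating Brakke flow with these initial phases, with $\mu_0=\haus^n\lfloor_\Gamma$, and with fixed boundary $\partial\Gamma$, such that
\begin{equation}\label{eq:energy}
\mu_t(U)+\int_0^t\!\!\int\abs h^2\,d\mu_s\,ds\leq\mu_0(U).
\end{equation}
The flow stays in the convex hull of $\clos\Gamma$, and the labels outside this hull do not change. For $f\in C^1_c(U)$ and $0\leq t_1<t_2$,
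\begin{equation}\label{eq:bv}
\int_{E_i(t)}f\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{\partial^*E_i(t)}f\,h\cdot\nu_i\,d\haus^n\,dt.
\end{equation}
\end{proposition}

The next statement is a variant of \cite[Proposition~4.3]{ST25}.

\begin{proposition}\label{prop:limit}
Let $\Gamma^\varepsilon$ and its phases satisfy \ref{A1}--\ref{A4} and coincide with the data of Assumption~\ref{asm:initial} outside a fixed closed ball $B\subset U$. Suppose that they converge to $\Gamma_0$ as $\varepsilon\to0$. Then a subsequence of the flows of Proposition~\ref{prop:existence} converges to a separating flow with fixed boundary $\partial\Gamma_0$ that satisfies Theorem~\ref{thm:main}\textup{(1)}. If $\mu_t\neq\mu_0$ for arbitrarily small $t>0$, it also satisfies Theorem~\ref{thm:main}\textup{(2)}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compact} gives the limit and its continuity at $t=0$. Since $\haus^n(\Gamma^\varepsilon)\to\haus^n(\Gamma_0)$, the limit satisfies \eqref{eq:energy}. It stays in the convex hull of $B\cup\clos\Gamma_0$, which meets $\partial U$ only in $\partial\Gamma_0$, and its labels outside this hull do not change. By \ref{A4}, two phases have positive measure in every ball centered on $\partial\Gamma_0$. By \eqref{eq:perimeter}, every such ball meets $\spt\mu_t$. Thus the boundary is fixed.

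If $\mu_{t_0}(U)=\mu_0(U)$ for some $t_0>0$, then $h=0$ on $(0,t_0)$ by \eqref{eq:energy}. Then \eqref{eq:brakke} gives $\mu_{t_0}\leq\mu_t\leq\mu_0$ for $t\leq t_0$, and so $\mu_t=\mu_0$ on $[0,t_0]$.
\end{proof}

\section{Self-expanding networks}\label{sec:networks}

In this section and the next we assume (J). We write $x=(x',y)\in\R^2\times\R^{n-1}$ and $L=\{0\}\times\R^{n-1}$. On $\R^2$, with variable $\xi$, set
\[
w(\xi)=e^{\abs\xi^2/4},\qquad g=w^2\,d\xi^2.
\]
The metric $g$ is complete and has Gauss curvature $-w^{-2}$. Its geodesics are the curves with curvature vector $\xi^\perp/2$, that is, the profiles of self-expanding solutions of curve shortening flow. The following lemma is a version of the existence results in \cite{MS11,INS19} that respects the labels.

\begin{lemma}\label{lem:network}
There is a labelled network $\Sigma\subset\R^2$ made of finitely many $g$-geodesic edges, with the following properties.
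\begin{enumerate}
\item Edges meet only in threes at $120^\circ$, and the labels on the two sides of each edge differ.
\item Every component of $\R^2\setminus\Sigma$ is unbounded.
\item Outside a compact set, $\Sigma$ consists of $q$ graphs over the rays of $\C_0$, which are $O(e^{-\abs\xi^2/4})$ together with their derivatives. The labels there are those of $\C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rays cut the circle $\{\abs\xi=R\}$ at $q$ points into labelled arcs. Let $\Sigma_R$ be a $g$-shortest network in the closed disc that separates any two arcs with different labels. The disc is convex, so the usual Steiner arguments apply. They show that $\Sigma_R$ is a forest of geodesic segments with at most $q-2$ interior vertices, all of them triple, and that edges meet at angles of at least $120^\circ$.

Along a geodesic the quantity $\abs\xi w(\xi)\sin\theta$ is constant, where $\theta$ is the angle with the radial direction. This has two consequences. First, a geodesic that goes to infinity approaches a ray at the rate stated in (3), uniformly when the constant is bounded. Second, consider a geodesic that starts at a distant point and makes an angle of at least $30^\circ$ with the inward radial direction. It stays far from the origin, and its polar angle changes by $o(1)$.

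Let $R\to\infty$ along a sequence for which the combinatorial type is fixed and all vertices converge in the compactification of $\R^2$ by directions. Suppose that a vertex converges to a direction $e$. By the second consequence and the angle condition, at most one of its edges leads to a vertex with a different limit. If an interior vertex converged to $e$, it would therefore lie in a subtree of vertices converging to $e$ whose leaves are all boundary points. Such a subtree has at least two leaves, whereas at most one boundary point converges to $e$. Hence the interior vertices stay bounded. It follows in the same way that each boundary point lies on exactly one edge, and that every edge meets a fixed compact set.

So $\Sigma_R$ converges to a finite geodesic network $\Sigma$ that satisfies (3). No compactly supported change that preserves the separation can shorten $\Sigma$, since it would shorten $\Sigma_R$ for large $R$. The Steiner arguments now give the angle condition. An edge with equal labels on its two sides, or one edge of a bounded component, could be deleted. This proves (1) and (2).
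\end{proof}

We put $\bS=\Sigma\times\R^{n-1}$, $\wt\bS=\haus^n\lfloor_\bS$, and $\bS_t=\sqrt t\,\bS$, with $\bS_0=\C$. Then $\bS_t$ is a separating flow with initial datum $\C$. Since $q\geq4$, we have $\bS\neq\C$.

\section{A Liouville theorem}\label{sec:liouville}

\begin{theorem}\label{thm:liouville}
There is $\delta>0$ with the following property. Let $\{V_t\}_{t\geq0}$ be a separating flow in $\R^{n+1}$ with initial datum $\C$, and suppose that
\begin{equation}\label{eq:close}
\bd\bigl(\mu_t^{y,\sqrt t},\wt\bS\bigr)\leq\delta\qquad\text{for all $y\in L$ and a.e.\ }t\in(0,1).
\end{equation}
Then $\mu_t=\haus^n\lfloor_{\bS_t}$ for all $t\in(0,1)$, and the labels agree.
\end{theorem}

We write $\tilde\mu_t=\mu_t^{0,\sqrt t}$, and denote by $\tilde V_t$ the corresponding varifold and by $(\xi,y)$ the rescaled variables. We first show that the flow is smooth away from the triple junctions.

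\begin{lemma}\label{lem:graph}
Given $\gamma>0$, there is $\delta>0$ such that \eqref{eq:close} implies the following for all $t\in(0,1)$. The support of $\tilde\mu_t$ lies within distance $\gamma$ of $\bS$, and outside this neighborhood the labels are those of $\bS$. At distance greater than $2\gamma$ from the triple junctions of $\bS$, the varifold $\tilde V_t$ is the multiplicity-one normal graph over $\bS$ of a smooth function $u$ with
\begin{equation}\label{eq:graph}
(1+\abs\xi)\abs u+\abs{\nabla u}\leq\gamma,\qquad\abs u+\abs{\nabla u}\leq Ce^{-\abs\xi^2/6}.
\end{equation}
\end{lemma}

\begin{proof}
We start with large $\abs\xi$, where \eqref{eq:close} is not needed. By \ref{B1}, $\spt\mu_t$ lies within distance $\sqrt{2nt}$ of $\C$. Take any sequence of flows from $\C$, and points $(x_j,t_j)$ in their tracks with $\abs{x_j'}/\sqrt{t_j}\to\infty$. Rescale about $x_j$ by $\sqrt{t_j}$. A limit flow starts from a hyperplane with different labels on its sides. It stays in this hyperplane by \ref{B1}, so $h=0$. By \eqref{eq:brakke} and \eqref{eq:perimeter} it is the static plane of multiplicity one.

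Lemma~\ref{lem:compact}\ref{c3} therefore gives $R_0=R_0(\C)$ with the following property. Over the region $\{\abs{x'}\geq R_0\sqrt t\}$ of each half-plane of $\C$, the flow is the graph of a function $v$ with $\abs{\nabla v}\leq1$ and $\abs v\leq C\sqrt t$. This function solves $\partial_tv=a^{kl}\partial_k\partial_lv$ with $\frac12I\leq(a^{kl})\leq I$. Since $4/25<1/5$, the function $\sqrt t\,e^{-\abs{x'}^2/5t}$ is a supersolution. The maximum principle gives $\abs v\leq C\sqrt t\,e^{-\abs{x'}^2/5t}$. Interior gradient estimates and Lemma~\ref{lem:network}(3) then give the second bound in \eqref{eq:graph} for large $\abs\xi$. Hence all assertions hold for $\abs\xi\geq R_1(\gamma)$.

Suppose that they fail in $\{\abs\xi\leq R_1\}$ along a sequence $\delta_j\to0$, at times $t_j$ and near points $y_j\in L$. Rescale about $y_j$ by $\min\{1,2t_j\}^{1/2}$. The times of failure now lie in $[1/2,1)$. A limit flow starts from $\C$ and equals $\bS_t$ for $t<1$. Its labels are those of $\bS_t$ by Lemma~\ref{lem:network}(2). This contradicts \ref{B4} and Lemma~\ref{lem:compact}\ref{c3}.
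\end{proof}

We next construct a vector field $Z$ near $\Sigma$. It depends on a small number $r>0$, and $\gamma$ will be chosen much smaller than $r$. In the rest of this section, $o(1)$ denotes a quantity that is uniformly small when first $r$ and then $\gamma$ are small.

Let $p$ be a vertex of $\Sigma$, and let $X\in\R^2$ be $g$-normal coordinates at $p$. The three edges at $p$ become rays with unit directions $e_1,e_2,e_3$, whose sum is zero. Define the triangle
\[
\Delta_p=\{X\cdot e_k<r\text{ for }k=1,2,3\},
\]
and let $\Delta$ be the union of the sets $\Delta_p\times\R^{n-1}$.

Along each edge we use coordinates $(s,z)$ in which the edge is $\{z=0\}$ and $s$ restricts to its $g$-arclength. Near a vertex we measure $s$ from that vertex. For $s\leq2r$ we take $(s,z)=(X\cdot e_k,X\cdot e_k^\perp)$. At $g$-distance at least $3r$ from the vertices we take the Fermi coordinates of $g$. In between we interpolate with a cut-off function of $s/r$. For $\abs z\leq r$ and $r\leq s\leq10r$, the two systems differ by $O(rz^2)$ in $s$ and by $O(r^2\abs z)$ in $z$. In normal coordinates the metric is Euclidean up to a bounded smooth multiple of $(s\,dz-z\,ds)^2$. Therefore
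\begin{equation}\label{eq:zone}
g_{ss}=1+O(z^2),\qquad g_{sz}=O(r\abs z),\qquad g_{zz}=1+O(r^2)\qquad\text{for }r\leq s\leq10r.
\end{equation}
The error terms satisfy the same bounds after an application of $s\partial_s$ or $z\partial_z$, with constants independent of $r$.

Choose a smooth $\sigma\geq0$ with $\sigma(s)=s$ for $s\leq2r$, $\sigma(s)=0$ for $s\geq10r$, and $-\frac12\leq\sigma'\leq1$. Set
\[
Z=X\ \text{ in }\Delta_p,\qquad Z=\sigma(s)\partial_s+z\partial_z\ \text{ along the edges},
\]
with $\sigma=0$ away from the vertices. Here $X$ denotes the position field of the normal coordinates. The two definitions agree where they overlap. We regard $Z$ and $w$ as independent of $y$.

For a hyperplane $S$ with unit normal $\nu=(\nu',\nu_y)$, define
\begin{equation}\label{eq:Q}
\tau=\abs{\nu_y}^2,\qquad\cD=\dv_SZ+\tfrac12\,\xi\cdot Z,\qquad Q=\bigl(\tfrac12+\tfrac3{200}\bigr)\tau+\tfrac3{10}(Z\cdot\nu)^2-\cD.
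\end{equation}
Note that $w\cD$ is the integrand of the first variation of $\int w\,d\tilde\mu_t$ along $Z$. Let
\[
\rho(y)=\exp\bigl(-\tfrac1{10}\sqrt{1+\abs y^2}\bigr),\qquad\rho_t(y)=t^{(n-1)/2}\rho(\sqrt t\,y),\qquad m=\int_{\R^{n-1}}\rho_t\,dy.
\]
The number $m$ does not depend on $t$. Our Lyapunov function is
\[
G(t)=\lim_{R\to\infty}\int\rho_t\,w\,\zeta_R^2\,d\bigl(\tilde\mu_t-\wt\bS\bigr).
\]
Here $\zeta_R$ equals $1$ on a large compact set. On each end of $\Sigma$ it is a function of $s$, with bounded Euclidean gradient, that decreases to $0$ where $\abs\xi$ is between $R$ and $R+2$.

The next two lemmas estimate $G$ and $Q$ inside and outside $\Delta$. We assume the conclusions of Lemma~\ref{lem:graph}.

\begin{lemma}\label{lem:vertex}
If $r$ is small, then $Q\leq-1$ on $\Delta$ for every $S$. Moreover, for every vertex $p$,
\[
G_p(t):=\int_{\Delta_p\times\R^{n-1}}\rho_t\,w\,d\tilde\mu_t-3rm\geq0.
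\]
Equality holds only if $\tilde\mu_t=\wt\bS$ in $\Delta_p\times\R^{n-1}$, with the same labels.
\end{lemma}

\begin{proof}
Choose Euclidean orthonormal vectors $T,T^\perp\in\R^2$ with $\nu'$ parallel to $T^\perp$. Then
\[
\cD=\bigl(DZ(T,T)+\tfrac12\xi\cdot Z\bigr)+\tau\,DZ(T^\perp,T^\perp),
\]
and $DZ(T^\perp,T^\perp)=1+O(r)$. The bracket is the $g$-Hessian of $\abs X^2/2$, evaluated on the $g$-unit vector parallel to $T$. In polar normal coordinates $g=d\ell^2+j^2d\theta^2$, with $\ell=\abs X$ and $j_{\ell\ell}=w^{-2}j$. If $\beta$ is the angle between $T$ and $Z$, the bracket equals
\[
1+\Bigl(\frac{\ell j_\ell}{j}-1\Bigr)\sin^2\beta=1+\Bigl(\frac13+O(r)\Bigr)\frac{\ell^2\sin^2\beta}{w^2}=1+\Bigl(\frac13+O(r)\Bigr)(Z\cdot T^\perp)^2.
\]
Since $\abs{Z\cdot\nu}\leq\abs{Z\cdot T^\perp}$ and $3/10<1/3$, we obtain $Q\leq-1$.

The second assertion follows from a paired calibration \cite{LM94}. The three labels at $p$ are distinct. Assign to them linear functions $f_i$ of $X$ with sum zero, such that $f_i-f_j=X\cdot e_k$ when $i,j$ are the labels on the two sides of the $k$-th edge, in cyclic order. Put $f_i=0$ for all other labels. Let $Y_i$ be the Euclidean gradient of $f_i$ in $\xi$, rotated by $90^\circ$ so that $Y_i-Y_j=w\nu_i$ on that edge. The fields $\rho_tY_i$ are divergence free.

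Since $j>\ell$ for $\ell>0$, we have $\abs{d(X\cdot e_k)}_g\leq1$, with equality only on the line $\R e_k$. Hence $\abs{Y_i-Y_j}\leq w$ for all $i,j$. Equality occurs only for the pair of labels of an edge, and only on the line containing that edge. By \eqref{eq:perimeter},
\begin{equation}\label{eq:calibration}
\int_{\Delta_p\times\R^{n-1}}\rho_t\,w\,d\tilde\mu_t\geq\sum_i\int_{\partial^*E_i\cap(\Delta_p\times\R^{n-1})}\rho_t\,Y_i\cdot\nu_i\,d\haus^n,
\end{equation}
where the phases are rescaled as well. By the divergence theorem, the right-hand side depends only on the labels on the sides of the triangle. On the side $\{X\cdot e_k=r\}$ only the two labels $i,j$ of the $k$-th edge occur, and $Y_i-Y_j$ is tangent to this side. So the right-hand side has the same value as for $\bS$, which is $3rm$.

If equality holds in \eqref{eq:calibration}, then $\tilde\mu_t$ is the area measure of the interfaces, and these lie in the three sets $\R e_k\times\R^{n-1}$. The label is then constant on each of the six sectors, and it is determined by its values near the sides of the triangle.
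\end{proof}

Outside $\Delta$, by \eqref{eq:graph}, $\tilde V_t$ is a union of graphs $z=z(s,y)$ over the edges. Define
\[
a=z_s^2,\qquad b=w^{-2}z^2,\qquad c=w^{-2}\abs{\nabla_yz}^2,\qquad I(t)=\sum_{\text{edges}}\iint\rho_t\,(a+b+c)\,ds\,dy,
\]
where the integrals extend over the parts of the edges outside $\Delta$. By \eqref{eq:graph}, $a+b+c\leq C(1+\abs\xi^2)e^{-\abs\xi^2/3}$. Since $ds$ is $w$ times Euclidean arclength and $1/3>1/4$, $I(t)$ is bounded uniformly in $t$.

\begin{lemma}\label{lem:edges}
Let $v$ be the number of vertices of $\Sigma$. If $r$ and then $\gamma$ are small, the limit defining $G$ exists, and
\begin{gather}
\tfrac14I\leq G-\sum_pG_p\leq I,\label{eq:GI}\\
\int_{\R^{n+1}\setminus\Delta}\rho_t\,w\,Q\,d\tilde V_t\leq3rmv-\tfrac1{10}I.\label{eq:QI}
\end{gather}
\end{lemma}

\begin{proof}
On a graph we have $w\,d\tilde\mu_t=F\,ds\,dy$, where
\[
F^2=g_{ss}+2g_{sz}z_s+g_{zz}z_s^2+w^{-2}\det g\,\abs{\nabla_yz}^2.
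\]
We regard $F$ as a function of $(s,z,z_s,\nabla_yz)$. To first order in its parameter $\lambda$, the flow of $Z$ maps $(s,z)$ to $(s+\lambda\sigma,z+\lambda z)$. Differentiating the weighted area element of the image gives
\[
\cD F=\sigma'F+\sigma\,\partial_sF+z\,\partial_zF+(1-\sigma')z_s\,\partial_{z_s}F+\nabla_yz\cdot\partial_{\nabla_yz}F.
\]
In Fermi coordinates $g=J^2ds^2+dz^2$, with $J_{zz}=w^{-2}J$, and with $J=1$ and $J_z=0$ on the edge. Since $\abs{\nabla\log w}=\abs\xi/2$ and $(1+\abs\xi)\abs u\leq\gamma$, the weight $w$ changes by a factor $1+o(1)$ between the edge and the graph, uniformly up to infinity. For the same reason $a+b+c=o(1)$. Hence $J=1+(\frac12+o(1))b$ and $zJ_z=(1+o(1))b$. Where $r\leq s\leq10r$ we use \eqref{eq:zone} instead. In both regions we obtain
\begin{align*}
F&=1+\tfrac12(a+b+c)+\mathcal R,\\
\cD F&=\sigma'+\bigl(1-\tfrac12\sigma'\bigr)a+\bigl(1+\tfrac12\sigma'\bigr)(b+c)+\mathcal R,
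\end{align*}
where $\mathcal R$ denotes terms that satisfy
\[
\abs{\mathcal R}\leq o(1)(a+b+c)+Cz^2\,\mathbf 1_{\{r\leq s\leq10r\}}.
\]
Also $\tau=(1+o(1))c$. Since $\sigma\leq10r$,
\[
(Z\cdot\nu)^2\leq(1+o(1))\,w^{-2}(z-\sigma z_s)^2\leq b+o(1)(a+b).
\]

Fix $s_0>0$, independent of $r$, smaller than half the $g$-length of every edge. The one-dimensional Sobolev inequality gives
\[
\int_r^{10r}z^2\,ds\leq Cr\int_r^{s_0}(z^2+z_s^2)\,ds.
\]
Therefore $\iint\rho_t\abs{\mathcal R}\,ds\,dy=o(1)I$. As $\zeta_R$ depends only on $s$, we have $G-\sum_pG_p=\iint\rho_t(F-1)\,ds\,dy$, and \eqref{eq:GI} follows.

Since $-\frac12\leq\sigma'\leq1$,
\[
QF\leq-\sigma'-\tfrac12a-\bigl(\tfrac34-\tfrac3{10}\bigr)b-\bigl(\tfrac34-\tfrac12-\tfrac3{200}\bigr)c+\mathcal R\leq-\sigma'-\tfrac15(a+b+c)+\mathcal R.
\]
Each of the three edges at a vertex contributes $-\int_r^{10r}\sigma'\,ds=r$. This gives \eqref{eq:QI}.
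\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Fix $r$ and $\gamma$ as in Lemmas~\ref{lem:vertex} and~\ref{lem:edges}, and then $\delta$ as in Lemma~\ref{lem:graph}. With $\xi=x'/\sqrt t$, apply Lemma~\ref{lem:weighted} to
\[
\phi(x,t)=t^{-1/2}w(\xi)\zeta_R(\xi)^2\rho(y),\qquad A=\frac{x'}{2t}-\frac{Z(\xi)}{\sqrt t}.
\]
The weight $\rho$ is admissible by approximation, since it decays exponentially and the local masses are bounded by \ref{B1}. We have
\[
\partial_t\phi+\frac{x'}{2t}\cdot\nabla\phi=-\frac\phi{2t},\qquad\dv_Sx'=1+\tau,\qquad Z\cdot\nabla\zeta_R=0.
\]
So the integrand in Lemma~\ref{lem:weighted} is
\[
\frac\phi t\biggl[\frac\tau2-\cD+\frac14\Bigl(\nu\cdot\bigl(Z+\sqrt t\,\nabla\log\rho+2\nabla_\xi\log\zeta_R\bigr)\Bigr)^2\biggr].
\]
Since $\abs{\nu\cdot\nabla_\xi\zeta_R}^2\leq Ca$, the terms that contain $\nabla_\xi\zeta_R$ contribute at most a multiple of the tail of the integral $I$. They vanish uniformly as $R\to\infty$. For $t\leq1$ we have $\abs{\sqrt t\,\nu\cdot\nabla\log\rho}\leq\sqrt\tau/10$. By the inequality $\frac14(x_1+x_2)^2\leq\frac3{10}x_1^2+\frac32x_2^2$, the rest of the bracket is at most $Q$. The integral of $\phi$ over $\bS_t$ does not depend on $t$. Hence
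\[
G(t_2)-G(t_1)\leq\int_{t_1}^{t_2}\!\!\int\rho_t\,w\,Q\,d\tilde V_t\,\frac{dt}t\qquad\text{for }0<t_1<t_2<1.
\]
By Lemma~\ref{lem:vertex}, the integral of $\rho_twQ$ over $\Delta$ is at most $-\sum_pG_p-3rmv$. Adding \eqref{eq:QI} and using \eqref{eq:GI}, we find
\[
G(t_2)-G(t_1)\leq-\frac1{10}\int_{t_1}^{t_2}G(t)\,\frac{dt}t.
\]
The function $G$ is non-negative. It is bounded on $(0,1)$, by \ref{B1} and the bound for $I$. So it is non-increasing and integrable with respect to $dt/t$ near $0$, which forces $G\equiv0$. Then $I=0$ and $G_p=0$ for all $p$, and the theorem follows.
\end{proof}

\section{Relative entropy at a vertex}\label{sec:vertex}

In this section we assume (V), so $n=2$. Let $E_i^\C$ be the phases of $\C$, and set
\[
D_i(x)=\min\{1,\dist(x,E_i^\C)\},
\]
with $D_i=1$ if $E_i^\C$ is empty. We first construct an approximate calibration of $\C$ away from its vertex.

\begin{lemma}\label{lem:fields}
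There are smooth vector fields $Y_1,\dots,Y_N$ on $\R^3\setminus\{0\}$, homogeneous of degree zero, with the following properties, where $Y_{ij}=Y_i-Y_j$. We have $\abs{Y_i}\leq2/3$ and $\abs{Y_{ij}}\leq1$. In a conical neighborhood of each closed face between labels $i$ and $j$, $Y_{ij}$ is the unit normal of that face pointing from $i$ to $j$. For $i\neq j$ and $\abs x\geq1$,
\begin{equation}\label{eq:fields}
\abs{\dv Y_{ij}}+\frac{\abs{x\cdot Y_{ij}}}{\abs x}\leq C(D_i+D_j).
\end{equation}
\end{lemma}

\begin{proof}
Near a singular ray, assign to its three labels the constant vectors with sum zero whose differences are the normals of the three faces. Assign zero to the other labels. Consider one of these faces, with labels $i,j$ and normal $\nu$, and let $k$ be the third label. Then $Y_i=\nu/2+\eta$, $Y_j=-\nu/2+\eta$, and $Y_k=-2\eta$, where $\eta\perp\nu$ and $\abs\eta^2=1/12$. Extend these formulas along the face, multiplying $\eta$ by a homogeneous cut-off function that vanishes away from the ray. Finally, multiply all fields by a homogeneous cut-off function that equals $1$ near $\C$. The bounds on $\abs{Y_i}$ and $\abs{Y_{ij}}$ are preserved.

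The left-hand side of \eqref{eq:fields} is bounded. If $D_i+D_j$ is small, then $x$ lies within distance $C(D_i+D_j)$ of a face between $i$ and $j$. There $Y_{ij}$ is the constant normal of a plane through the origin, and \eqref{eq:fields} follows.
\end{proof}

For a flow as in Proposition~\ref{prop:existence}, define the measure
\[
e_t=\mu_t-\sum_i(Y_i\cdot\nu_i)\,\haus^2\lfloor_{\partial^*E_i(t)}.
\]
It is the sum of the measures $(1-Y_{ij}\cdot\nu_i)\haus^2\lfloor_{I_{ij}}$ for $i<j$ and of the excess $\mu_t-\sum_{i<j}\haus^2\lfloor_{I_{ij}}$. Thus $0\leq e_t\leq2\mu_t$. The following estimate shows that a disturbance at the vertex has a sufficiently small Gaussian tail.

\begin{lemma}\label{lem:tail}
Let $K$ be large and $\beta$ small. Consider a flow as in Proposition~\ref{prop:existence}, in a domain containing $U_{8K}$, with $\mu_0(U_{8K})\leq\Lambda K^2$. Suppose that in $U_{8K}\setminus U_1$ the initial surface and its phases are the images of those of $\C$ under a map $\Psi$ with $\Psi(0)=0$ and $\Lip(\Psi-\id)\leq\beta$. Let $\mathcal A=\{K\leq\abs x\leq K+1\}$ and $\Xi=e^{CK}(e^{-K^2/3}+\beta e^{K^2})$, where $C=C(\C,\Lambda)$. Then at every time $t\leq1$ at which $V_t$ is integral,
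\[
\int_{\mathcal A}\frac{\abs{S^\perp x}^2}{\abs x^2}\,dV_t\leq\Xi,\qquad\abs[\Big]{\int f\,d\bigl(\mu_t-\haus^2\lfloor_\C\bigr)}\leq\Xi\,\wt f_{C^1}
\]
for every smooth radial function $f$ supported in $\mathcal A$.
\end{lemma}

\begin{proof}
Let $d$ be smooth, with $\abs{\nabla d}\leq1$, and within $1$ of the function $\abs{\abs x-K}$. Let $\vartheta$ be a cut-off function supported in $\{1<\abs x<2K+1\}$, equal to $1$ on $\{2\leq\abs x\leq2K\}$, with $\abs{\nabla\vartheta}\leq2$. Put $\phi=\vartheta^2e^{-Kd}$ and
\[
B(t)=\sum_i\int_{E_i(t)}\phi D_i\,dx,\qquad P(t)=\sum_i\int_{\partial^*E_i(t)}\phi D_i^2\,d\haus^2,\qquad H(t)=\int\phi\abs h^2\,d\mu_t.
\]
The time derivatives below are meant in the integrated sense.

We have $e_t(\phi)=\mu_t(\phi)-\sum_i\int_{E_i(t)}\dv(\phi Y_i)\,dx$. Apply \eqref{eq:brakke} to the first term and \eqref{eq:bv} to the second. On $I_{ij}$ we have $h=(h\cdot\nu_i)\nu_i$, so the terms linear in $h$ combine to
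\[
\bigl(\nabla\phi\cdot(\nu_i-Y_{ij})-\phi\dv Y_{ij}\bigr)\,h\cdot\nu_i.
\]
On the excess part of $\mu_t$ the linear term is $\nabla\phi\cdot h$. Since $\abs{\nu_i-Y_{ij}}^2\leq2(1-Y_{ij}\cdot\nu_i)$, the Cauchy--Schwarz inequality and \eqref{eq:fields} give
\[
\frac d{dt}e_t(\phi)\leq-H+\Bigl(2H\int\frac{\abs{\nabla\phi}^2}\phi\,de_t\Bigr)^{1/2}+C(HP)^{1/2}.
\]
By \eqref{eq:bv}, also $B'\leq C(HP)^{1/2}$. Hence $M(t)=e_t(\phi)+B(t)$ satisfies
\begin{equation}\label{eq:M}
M'\leq\frac35\int\frac{\abs{\nabla\phi}^2}\phi\,de_t+CP.
\end{equation}

On $I_{ij}$ we have $1\leq3Y_i\cdot\nu_i+3(1-Y_{ij}\cdot\nu_i)$, because $\abs{Y_j}\leq2/3$. Multiply this by $\phi D_i^2$ and apply the divergence theorem to the first term. This gives
\begin{equation}\label{eq:P}
P\leq Ce_t(\phi)+C\sum_i\int_{E_i(t)}(\phi+\abs{\nabla\phi})D_i\,dx\leq CKM+e^{-K^2+CK},
\end{equation}
where we used $d\geq K-3$ on the support of $\nabla\vartheta$. Likewise $\abs{\nabla\phi}^2/\phi\leq\frac{21}{20}K^2\phi+e^{-K^2+CK}$, and $\mu_t(U_{3K})\leq CK^2$ by \ref{B1}. For large $K$, \eqref{eq:M} therefore yields
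\[
M'\leq\tfrac23K^2M+e^{-K^2+CK}.
\]
The hypothesis on the initial data gives $M(0)\leq C\beta K^3$. By Gronwall's inequality and \eqref{eq:P}, $M+P\leq\Xi$ on $[0,1]$. Since $\phi\geq e^{-2K}$ on $\mathcal A$, we may drop the weight $\phi$ on $\mathcal A$ after enlarging $C$.

On $I_{ij}$ we have $\abs{x\cdot\nu_i}/\abs x\leq\abs{\nu_i-Y_{ij}}+C(D_i+D_j)$ by \eqref{eq:fields}. On the excess part we use $\abs{S^\perp x}\leq\abs x$. This proves the first estimate. For the second, note that the measure $e$ of the cone vanishes, so
\[
\int f\,d\bigl(\mu_t-\haus^2\lfloor_\C\bigr)=e_t(f)+\sum_{i\neq j}\int_{E_i(t)\cap E_j^\C}\dv(fY_{ij})\,dx.
\]
On $E_j^\C$ we have $D_j=0$. As $f$ is radial, \eqref{eq:fields} gives $\abs{\dv(fY_{ij})}\leq C\wt f_{C^1}D_i$ there.
\end{proof}

Fix a smooth function $\zeta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For small $t>0$ set
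\[
K(t)=\Bigl(\frac\alpha{10}\log\frac1t\Bigr)^{1/2},\qquad\phi(x,t)=\frac1t\,e^{\abs x^2/4t}\,\zeta\Bigl(\frac{\abs x}{\sqrt t}-K(t)\Bigr)^2.
\]
The truncated relative entropy of a measure $\mu$ is
\[
\cE(\mu,t)=\int\phi(\cdot,t)\,d\bigl(\mu-\haus^2\lfloor_\C\bigr).
\]

\begin{proposition}\label{prop:entropy}
Suppose that $\Gamma^\varepsilon$ and its phases satisfy \ref{A1}--\ref{A4}, coincide with those of $\Gamma_0$ outside $U_\varepsilon$, and satisfy $\haus^2(\Gamma^\varepsilon\cap U_\varepsilon)\leq\Lambda\varepsilon^2$. Let $\mu^\varepsilon_t$ be the weights of the flow from Proposition~\ref{prop:existence}. Then there are $t_*>0$ and $C$, independent of $\varepsilon$, such that
\[
\cE(\mu^\varepsilon_{t-\varepsilon^2},t)\leq\cE(\mu^\varepsilon_0,\varepsilon^2)+Ct^{\alpha/200}\qquad\text{for }\varepsilon^2\leq t\leq t_*.
\]
\end{proposition}

\begin{proof}
Shift time so that the flow starts at $t=\varepsilon^2$, and apply Lemma~\ref{lem:weighted} with $A=x/2t$. Let $\tilde V_t$ be the flow at time $t$ rescaled by $\sqrt t$, with weight $\tilde\mu_t$. In the rescaled variable, let $f=e^{\abs x^2/4}(\zeta^2)'(\abs x-K)$. The integral of $\phi$ over $\C$ depends on $t$ only through $K$. We obtain
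\[
t\frac{d\cE}{dt}\leq-tK'(t)\int f\,d\bigl(\tilde\mu_t-\haus^2\lfloor_\C\bigr)+\int e^{\abs x^2/4}\zeta'(\abs x-K)^2\,\frac{\abs{S^\perp x}^2}{\abs x^2}\,d\tilde V_t.
\]
For each fixed $t\geq\varepsilon^2$, Lemma~\ref{lem:tail} applies to the flow rescaled by $\sqrt t$, with $K=K(t)$ and $\beta=C(K\sqrt t)^\alpha$. Since $t\abs{K'}\leq1$, the right-hand side is at most
\[
e^{K^2/4+CK}\bigl(e^{-K^2/3}+\beta e^{K^2}\bigr)\leq Ce^{CK}\bigl(t^{\alpha/120}+t^{3\alpha/8}\bigr)\leq Ct^{\alpha/200}
\]
for a.e.\ small $t$. It remains to integrate with respect to $dt/t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:limit}, it suffices to choose the data $\Gamma^\varepsilon$ so that the limit flow has $\mu_t\neq\mu_0$ for arbitrarily small $t$.

\begin{proof}[Proof in case \textup{(J)}]
Let $\delta$ be as in Theorem~\ref{thm:liouville}. We may assume $\delta<\bd(\haus^n\lfloor_\C,\wt\bS)$.

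\emph{Step 1: the initial data.} Choose $r_j\to0$ and put $\Phi^j=\Phi_{4r_j}$. For $0<\varepsilon\leq r_j^2$, replace $\C$ and its labels by $\varepsilon\bS$ and its labels in the cylinder $\{\abs{x'}<\sqrt\varepsilon,\ \abs y<r_j\}$. Add the closure of the part of the boundary of the cylinder on which the two labellings disagree. Transport the result by $\Phi^j$, and leave $\Gamma_0$ unchanged outside the image of the cylinder. This gives data $\Gamma^{j,\varepsilon}$ that satisfy \ref{A1}--\ref{A4}.

For fixed $j$, the area of the modified part tends to zero with $\varepsilon$, so $\Gamma^{j,\varepsilon}$ converges to $\Gamma_0$. By Lemma~\ref{lem:network}(3), the wall added on $\{\abs{x'}=\sqrt\varepsilon\}$ has width $o(\varepsilon)$. It is therefore negligible at all scales greater than or equal to $\varepsilon$.

Let $\mu^{j,\varepsilon}_t$ be the flow of Proposition~\ref{prop:existence} from $\Gamma^{j,\varepsilon}$, with time shifted so that it starts at $t=\varepsilon^2$. For $y\in L$ and $t\geq\varepsilon^2$, call $(y,t)$ \emph{good} if
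\[
\bd\bigl((\mu_t^{j,\varepsilon})^{\Phi^j(y),\sqrt t},\wt\bS\bigr)\leq\delta,
\]
and \emph{bad} otherwise.

\emph{Step 2: for large $j$ and every $\varepsilon$, all $(y,t)$ with $\abs y\leq r_j/4$ and $\varepsilon^2\leq t\leq r_j^2/j^2$ are good.} Suppose that for infinitely many $j$ there is a bad point in this range for some $\varepsilon=\varepsilon_j$. Given a bad point $(y,t)$, look for a bad point $(\hat y,\hat t)$ with
\begin{equation}\label{eq:pick}
\abs{\hat y-y}\leq j^{1/4}\sqrt t,\qquad\varepsilon_j^2\leq\hat t\leq(1-j^{-1/4})t,
\end{equation}
and move to it if there is one. This process stops after finitely many steps, and the total displacement is at most $2j^{-1/2}r_j$. We arrive at a bad point $(y_j,t_j)$ with $\abs{y_j}\leq r_j/2$ and $t_j\leq r_j^2/j^2$, for which all points satisfying \eqref{eq:pick} are good.

Rescale the flows about $\Phi^j(y_j)$ by $\sqrt{t_j}$. We may assume $\varepsilon_j^2/t_j\to t_0\in[0,1]$. Since $\Lip(\Phi^j-\id)\to0$ and $r_j/\sqrt{t_j}\to\infty$, the rescaled initial data converge to $\bS_{t_0}$. Shift time by $o(1)$ so that all flows start at $t_0$. By Lemma~\ref{lem:compact}, a subsequence converges to a separating flow in $\R^{n+1}$ for $t\geq t_0$. If $t_0>0$, extend it to $[0,t_0]$ by $\bS_t$. The result is a separating flow with initial datum $\C$. It satisfies \eqref{eq:close}, by \ref{B3} and the choice of $(y_j,t_j)$. By Theorem~\ref{thm:liouville} it equals $\bS_t$ for $t<1$.

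If $t_0<1$, we can therefore choose times $s_j\to1$, earlier than the rescaled bad times, at which the rescaled flows converge to $\bS$. Their supports and labels converge as well, by \ref{B4}. If $t_0=1$, the initial times have this property. In both cases Lemma~\ref{lem:compact}\ref{c2}, applied from these times on, shows that the rescaled weights at the bad times converge to $\wt\bS$. This is a contradiction.

\emph{Step 3: conclusion.} Fix a large $j$, and let $\mu_t$ be a limit flow as $\varepsilon\to0$, given by Proposition~\ref{prop:limit}. By Step 2,
\begin{equation}\label{eq:final}
\bd\bigl(\mu_t^{\Phi^j(y),\sqrt t},\wt\bS\bigr)\leq\delta\qquad\text{for }\abs y\leq r_j/4\text{ and }0<t<r_j^2/j^2.
\end{equation}
On the other hand, $\mu_0^{0,\sqrt t}\to\haus^n\lfloor_\C$ as $t\to0$. By the choice of $\delta$, $\mu_t\neq\mu_0$ for all small $t>0$.

Near the origin, $\Phi^j(L)$ is the junction of $\Gamma_0$, and its blow-ups converge to $L$ by Assumption~\ref{asm:point}. Hence every parabolic blow-up of the flow at $(0,0)$ is a separating flow from $\C$ that satisfies \eqref{eq:close}, by \eqref{eq:final}. By Theorem~\ref{thm:liouville} it equals $\bS_t$ for $t<1$. This proves the last assertion of Theorem~\ref{thm:main}.
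\end{proof}

\begin{proof}[Proof in case \textup{(V)}]
By Taylor's classification \cite{Tay76}, $\C$ is not minimizing under Lipschitz deformations. Thus there is a Lipschitz map $\varphi$, equal to the identity outside $U_1$ and mapping $U_1$ into its closure, such that $\C'=\varphi(\C)$ satisfies
\[
\haus^2(\C'\cap\clos U_1)=\haus^2(\C\cap U_1)-\kappa\qquad\text{with }\kappa>0.
\]
The degree of $\varphi|_{E_i^\C}$ is locally constant off $\C'$, and outside $\clos U_1$ it equals $\chi_{E_i^\C}$. So no component of $\R^3\setminus\C'$ contains exterior points with different labels. We extend the exterior labels to these components, and label the remaining components arbitrarily.

Let $a\in(0,1/4)$, and let $\Phi=\Phi_r$ with $r=8K(\varepsilon^2)\varepsilon$. Define $\Gamma^\varepsilon$ by replacing $\Gamma_0$ and its labels by $\Phi(a\varepsilon\C')$ and its labels in $U_\varepsilon$. These data satisfy the hypotheses of Propositions~\ref{prop:limit} and~\ref{prop:entropy}.

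After rescaling by $\sqrt t$, the distortion by $\Phi_{8K(t)\sqrt t}$ changes $\cE(\cdot,t)$ by at most $Ce^{K^2/4+CK}(K\sqrt t)^\alpha$, which tends to zero with $t$. It follows that
\begin{equation}\label{eq:static}
\lim_{t\to0}\cE(\haus^2\lfloor_{\Gamma_0},t)=0.
\end{equation}
Since $e^{\abs x^2/4}=1+O(a^2)$ on $U_a$, it also follows that
\[
\limsup_{\varepsilon\to0}\cE(\mu_0^\varepsilon,\varepsilon^2)\leq-\kappa a^2+Ca^4.
\]
Fix $a$ so that the right-hand side is at most $-\kappa a^2/2$. By Proposition~\ref{prop:entropy}, any limit flow satisfies
\[
\cE(\mu_t,t)\leq-\tfrac12\kappa a^2+Ct^{\alpha/200}\qquad\text{for }0<t<t_*.
\]
Comparing with \eqref{eq:static}, we see that $\mu_t\neq\mu_0$ for all small $t>0$.
\end{proof}

Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:main} and Remark~\ref{rem:assumption}.

\begin{proof}[Proof of Corollary~\ref{cor:plateau}]
Let $x_0\in\Gamma_0$, and let $\C$ and $\psi$ be as in Remark~\ref{rem:assumption}. The cone $\C$ is the tangent cone at $x_0$, so it is stationary. Suppose that four or more faces meet along a ray of $\C$. At points of the image of this ray close to $x_0$, the corresponding sheets of $\Gamma_0$ have distinct tangent half-planes. Then (J) holds at these points, and $\Gamma_0$ is dynamically unstable. Otherwise stationarity shows that the net of $\C$ is equiangular. Then (V) holds at $x_0$ unless $\C$ is a plane, $\mathbf Y$, or $\mathbf T$.
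\end{proof}

\end{document}
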